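\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{On the Typical Branching Rate of $\beta$-Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that, for every $\beta\in(1,2)$, the set of $\beta$-expansions of Lebesgue almost every point branches at one and the same exponential rate, and we identify this rate by a variational principle involving Garsia entropy. No separation or arithmetic condition is imposed on $\beta$. The rate equals $\log(2/\beta)$ exactly when the Bernoulli convolution has dimension one. This gives a sharp answer to a question of Kempton, proves a conjecture of Feng and Sidorov on the $L^q$ spectrum of Bernoulli convolutions, and determines the bases for which Sidorov's conjecture on normal expansions is true.
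\end{abstract}

\section{Introduction}
Fix $\beta\in(1,2)$ and put $L=\frac1{\beta-1}$ and $I=[0,L]$. Each $x\in I$ can be written as
\[
x=\sum_{i=1}^\infty a_i\beta^{-i},\qquad a_i\in\{0,1\},
\]
and any such sequence $(a_i)$ is called a $\beta$-expansion of $x$. Almost every $x$ has a continuum of expansions \cite{Sidorov1}. A finer measure of their abundance is the number $N_n(x)$ of words of length $n$ that begin an expansion of $x$. The limit of $\frac1n\log N_n(x)$, when it exists, is the \emph{branching rate} of $x$. The mean of $N_n$ over $I$ is $(2/\beta)^n$, so the typical branching rate cannot exceed $\log(2/\beta)$.

Feng and Sidorov \cite{FS} used products of matrices to show that, for Pisot $\beta$, the branching rate exists almost everywhere, is constant, and is smaller than $\log(2/\beta)$. For general $\beta$, Kempton \cite{Counting} obtained a positive lower bound from the random $\beta$-transformation of \cite{DK,DdV}. In \cite{Density} he made this bound explicit, observed that it is not sharp, and asked how it could be improved (Question 3 there). Lower bounds at individual points are given in \cite{Baker,FS}.

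In this article we find the typical branching rate for every $\beta$. After adding $\log\beta$, it is the largest entropy of a stationary sequence of digits whose Garsia entropy is at least $\log\beta$. Moreover, deviations from this rate occur only on a set of exponentially small measure.

Section 2 contains the statements. In section 3 we show that a typical rate exists and bound it from above. Section 4 gives two arithmetic lemmas. The matching lower bound is proved in section 5 when $\beta$ is neither Pisot nor Salem, and by a different method in section 6 for the remaining bases. Section 7 completes the proofs.

\subsection{Bernoulli Convolutions and the Branching Rate}
Let $m$ be the $(\frac12,\frac12)$ Bernoulli measure on $\{0,1\}^{\mathbb N}$. The Bernoulli convolution $\nu_\beta$ is the law of $\sum a_i\beta^{-i}$ under $m$, and $2^{-n}N_n(x)$ is roughly the mass that it gives to a ball of radius $\beta^{-n}$ about $x$. If $\nu_\beta$ is absolutely continuous then it is equivalent to Lebesgue measure on $I$ \cite{MS}, and the typical branching rate is $\log(2/\beta)$. This covers all $\beta$ outside a set of Hausdorff dimension zero \cite{Solomyak,Shmerkin}. To our knowledge, the existence of a typical rate had not been established for general $\beta$.

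The dimension theory of $\nu_\beta$ \cite{Hochman,Varju,OpenAI,KK} describes points that are typical for $\nu_\beta$. Knowing that $\dim\nu_\beta=1$ gives $N_n(x)=(2/\beta)^ne^{o(n)}$ only on a set of Lebesgue measure $e^{-o(n)}$. Our task is to pass from such a set to almost every point. We succeed even at the critical value of Garsia entropy, which is the only value at which a Salem number can have full dimension. We do not decide the absolute continuity of any $\nu_\beta$.

\section{A Formula for the Branching Rate}
For a word $w\in\{0,1\}^n$ we write $|w|=n$ and
\[
v(w)=\sum_{i=1}^nw_i\beta^{-i},\qquad f_w(y)=v(w)+\beta^{-n}y,\qquad T_w=f_w^{-1}.
\]
We call $v(w)$ the \emph{value} of $w$. Thus $N_n(x)=\#\{w\in\{0,1\}^n:T_wx\in I\}$. We say that $\beta$ has \emph{exact overlaps} if two distinct words of the same length have the same value. In that case $\beta$ is an algebraic integer. Lebesgue measure is written $|\cdot|$ and Shannon entropy is written $H$.

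For a shift invariant probability measure $\mu$ on $\{0,1\}^{\mathbb N}$, the entropy and the Garsia entropy of $\mu$ are
\[
h(\mu)=\lim_{n\to\infty}\frac1nH_\mu(a_1\cdots a_n),\qquad g(\mu)=\lim_{n\to\infty}\frac1nH_\mu\big(v(a_1\cdots a_n)\big).
\]
By subadditivity both limits are infima, so $h$ and $g$ are upper semicontinuous. We define
\[
\gamma(\beta)=\max\{h(\mu):g(\mu)\ge\log\beta\}-\log\beta .
\]
The set over which the maximum is taken is compact, and Lemma \ref{upper} shows that it is not empty.

\begin{theorem}\label{main}
Let $\beta\in(1,2)$. For every $\epsilon>0$ there is $c>0$ such that, for all large $n$,
\[
\left|\left\{x\in I:\left|\tfrac1n\log N_n(x)-\gamma(\beta)\right|>\epsilon\right\}\right|\le e^{-cn}.
\]
In particular, Lebesgue almost every $x\in I$ has branching rate $\gamma(\beta)$.
\end{theorem}

The $L^q$ spectrum of $\nu_\beta$ is
\[
\tau(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\nu_\beta(B(x_i,r))^q}{\log r},
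\]
where the supremum is over families of disjoint closed balls centred in $I$. Feng and Sidorov conjectured, for Pisot $\beta$, that $\tau'(0)$ exists \cite[Section 3]{FS}. This holds for every $\beta$.

\begin{cor}\label{local}
Let $\alpha=(\log2-\gamma(\beta))/\log\beta$. The local dimension of $\nu_\beta$ equals $\alpha$ at Lebesgue almost every point of $I$, and $\tau$ is differentiable at $0$ with $\tau'(0)=\alpha$.
\end{cor}

An expansion is \emph{normal} if each word $w$ occurs in it with frequency $2^{-|w|}$. Sidorov \cite{Sidorov2} showed that, for almost every $\beta$, almost every $x$ has a normal expansion. He conjectured that the restriction on $\beta$ is unnecessary.

\begin{cor}\label{equiv}
For $\beta\in(1,2)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\dim\nu_\beta=1$.
\item[(ii)] Almost every $x\in I$ has branching rate $\log(2/\beta)$.
\item[(iii)] Almost every $x\in I$ has a normal expansion.
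\end{enumerate}
If they fail, then almost no $x$ has a normal expansion.
\end{cor}

For example, the three conditions hold when $\beta$ is transcendental or rational. They fail for Pisot numbers \cite{Garsia} and for the two quartic Salem numbers in $(1,2)$ \cite{CFMZ}.

We use one deep external result, the dimension formula for self-similar measures.

\begin{theorem}[\cite{OpenAI,KK}]\label{dim}
Let $\lambda\in(0,1)$ and let $F_0,F_1,\ldots$ be independent copies of a real random variable with finitely many values. Put $h=\lim\frac1nH(\sum_{i<n}\lambda^iF_i)$. Then the law of $S=\sum_{i\ge0}\lambda^iF_i$ has dimension $\min\{1,h/\log\frac1\lambda\}$.
\end{theorem}

This law is exact dimensional \cite{FH}, so its dimension is also the limit of $H(\lfloor S/r\rfloor)/\log\frac1r$ as $r\to0$. For algebraic data Theorem \ref{dim} goes back to Hochman \cite{Hochman}, so we need the recent general form only for transcendental $\beta$.

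\section{Large Deviations for the Number of Prefixes}
It is convenient to stay away from the ends of $I$. Put $c_0=\min\{\beta^{-2},L-1\}$ and fix $\Delta>0$ with $\Delta\le c_0/4$ and $\beta\Delta\le L(2-\beta)/2$. Define
\[
K_i=[\beta^i\Delta,\,L-\beta^i\Delta]\quad(i=-1,0,1),\qquad K=K_0,\qquad\kappa=\tfrac12\Delta(1-\beta^{-1}).
\]
The $2\kappa$-neighbourhood of $K$ is $K_{-1}$, and that of $K_1$ is contained in $K$. Throughout, $U$ is uniformly distributed on $K$.

Consider the rule which applies $T_0$ to $y\le L/2$ and $T_1$ to $y>L/2$. It maps $I$ into $I$, $K_{-1}$ into $K$, and $K$ into $K_1$. The digits that it produces in $n$ steps form the \emph{central word} of $y$ of length $n$.

For $x\in K$ let $M_n(x)=\#\{w\in\{0,1\}^n:T_wx\in K\}$. Then
\begin{equation}\label{MN}
1\le M_n\le M_{n+1},\qquad M_n\le N_n\le(2n+1)M_n,\qquad N_{n+j}\le2^jN_n.
\end{equation}
For the upper bound on $N_n$, classify words by the last time at which the orbit of $x$ lies in $K$, and note that digits are forced in $I\setminus K$. Appending one central digit also gives the following.
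\begin{equation}\label{robust}
\parbox{0.85\textwidth}{If $|w|=n$ and $T_wx\in K$, then $w$ has a one digit extension $w'$ such that $T_{w'}x'\in K$ whenever $|x-x'|\le\kappa\beta^{-n-1}$.}
\end{equation}

If $x\in[\beta^{-j}\Delta,\beta^{1-j}\Delta)$ with $1\le j\le n$, then $\beta^jx\in K$ and $N_n(x)=N_{n-j}(\beta^jx)$. A symmetric statement holds near $L$, and the points that need $j>\epsilon n$ have exponentially small measure. Hence exponential deviation bounds and convergence in measure pass from $\frac1n\log M_n$ on $K$ to $\frac1n\log N_n$ on $I$.

The next lemma lets us restart from the uniform distribution on $K$.

\begin{lemma}\label{regen}
There are $r\in\mathbb N$ and $p\in(0,1)$ with the following property. Let $A\subset K$ be an interval with $|A|\ge\beta^{-n}|K|$, where $n\ge0$. Then there is a random word $V$, independent of $U$, such that $f_V(U)$ is uniform on $A$ and
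\[
\Pb(|V|=n+jr)=p(1-p)^{j-1}\qquad(j\ge1).
\]
\end{lemma}
\begin{proof}
Choose $r$ with $\beta^r\ge4$ and put $p=\beta^{-r}/2$. Cut $A$ into intervals $B$ with lengths between $\beta^{-n}|K|$ and $2\beta^{-n}|K|$. Let $w$ be the central word of length $n+r$ of the midpoint of $B$. Then $f_w(K)$ contains this midpoint and $p|B|\le|f_w(K)|\le|B|/4$. So the uniform law on $B$ is $p$ times the uniform law on $f_w(K)$, plus $1-p$ times a mixture of uniform laws on three intervals of length at least $\beta^{-n-r}|K|$. Repeat the argument on these intervals with $n+r$ in place of $n$.
\end{proof}

Call an interval $A\subset K$ \emph{long} if $|A|\ge\kappa/2$. We fix $n_0$ with $\beta^{-n_0}|K|\le\kappa/2$, and always apply Lemma \ref{regen} to long intervals with $n=n_0$. Let
\[
\Gamma_n=\E\log M_n(U),\qquad\bar\gamma=\limsup_{n\to\infty}\Gamma_n/n.
\]

\begin{prop}\label{lower}
For each $\epsilon>0$, the probability that $\log M_n(U)<(\bar\gamma-\epsilon)n$ is exponentially small in $n$. Moreover $\frac1n\log M_n(U)\to\bar\gamma$ in probability.
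\end{prop}
\begin{proof}
Let $A$ be long and let $Y=f_V(U)$ be uniform on $A$. By (\ref{MN}),
\[
M_\ell(U)\le(2\ell+1)2^{|V|+1}M_{\ell-1}(Y).
\]
So $\E\log M_{\ell-1}(Y)\ge\Gamma_\ell-O(\log\ell)$, uniformly in $A$. Fix $\ell$ for which this is at least $(\bar\gamma-\epsilon)\ell$ and put $q=\epsilon/\ell$. Since $e^{-u}\le1-u+u^2$ for $u\ge0$,
\begin{equation}\label{neg}
\E M_{\ell-1}(Y)^{-q}\le e^{-q(\bar\gamma-2\epsilon)\ell}.
\end{equation}

Let $\Phi_n$ be the supremum over long intervals of the mean of $M_n^{-q}$. Cut $A$ into intervals $C$ with lengths between $\kappa\beta^{-\ell}/2$ and $\kappa\beta^{-\ell}$, and put $\mathcal W_C=\{w\in\{0,1\}^\ell:T_wC\subset K\}$. By (\ref{robust}), $\#\mathcal W_C\ge M_{\ell-1}(x)$ for all $x\in C$. For such $x$ we have $M_{\ell+n}(x)\ge\sum_{w\in\mathcal W_C}M_n(T_wx)$, so by convexity
\[
M_{\ell+n}(x)^{-q}\le(\#\mathcal W_C)^{-q}\cdot\frac1{\#\mathcal W_C}\sum_{w\in\mathcal W_C}M_n(T_wx)^{-q}.
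\]
The intervals $T_wC$ are long. Averaging over $x$ and using (\ref{neg}) gives $\Phi_{\ell+n}\le e^{-q(\bar\gamma-2\epsilon)\ell}\Phi_n$. Iteration, Markov's inequality and the monotonicity of $M_n$ prove the first claim.

The variables $\frac1n\log M_n(U)-\bar\gamma$ are bounded, their negative parts tend to zero in mean, and the upper limit of their means is zero. Hence their positive parts also tend to zero in mean.
\end{proof}

\begin{lemma}\label{upper}
Suppose that, along a sequence of $n$, we have $M_n\ge e^{sn}$ on a set $E_n\subset K$ of measure $e^{-o(n)}$. Then there is an invariant measure $\mu$ with $h(\mu)\ge s+\log\beta$ and $g(\mu)\ge\log\beta$.
\end{lemma}
\begin{proof}
Choose $X$ uniformly in $E_n$, and then choose $W$ uniformly among the words counted by $M_n(X)$. Each value of $v(W)$ has probability at most $\beta^{-n}|K|/|E_n|$, and each word has probability at most $e^{-sn}$ times this. So
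\[
H(v(W))\ge n\log\beta-o(n),\qquad H(W)\ge n(s+\log\beta)-o(n).
\]
Let $\mu_n$ be the average of the first $n$ shifts of the law of $W000\cdots$, and let $\mu$ be a weak$^*$ limit point. Fix $\ell$ and cut $W$ into blocks of length $\ell$, using each of the $\ell$ possible offsets. The values of the blocks determine $v(W)$. Subadditivity and concavity of entropy therefore give
\[
H(v(W))\le\tfrac n\ell H_{\mu_n}(v(a_1\cdots a_\ell))+O(\ell),
\]
and the same holds with words in place of values. Let $n\to\infty$ and then $\ell\to\infty$.
\end{proof}

By Lemma \ref{upper}, the probability that $\log M_n(U)>(\gamma(\beta)+\epsilon)n$ is exponentially small. In view of Proposition \ref{lower}, Theorem \ref{main} will follow once we prove that
\begin{equation}\label{goal}
\bar\gamma\ge h(\mu)-\log\beta\quad\text{ whenever }g(\mu)\ge\log\beta.
\end{equation}

\section{Two Arithmetic Lemmas}
The first lemma is a variant of Garsia's separation argument. It says that little entropy is lost when the values of long words are added.

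\begin{lemma}\label{add}
There is $C=C(\beta)$ such that any random words $W^1,\ldots,W^k$ of fixed lengths $n_1,\ldots,n_k\ge1$ satisfy
\[
H\big(v(W^1),\ldots,v(W^k)\mid v(W^1\cdots W^k)\big)\le C\sum_{j=1}^k\log(2n_j).
\]
\end{lemma}
\begin{proof}
We may assume that $\beta$ has exact overlaps, so that $\mathbb Z[\beta]$ is a lattice in the Minkowski embedding. Fix a word $u^1\cdots u^k$ and consider the words $w^1\cdots w^k$ with the same block lengths and the same value. The carries
\[
z_j=\beta^{n_1+\cdots+n_j}\big(v(w^1\cdots w^j)-v(u^1\cdots u^j)\big)\in\mathbb Z[\beta]
\]
determine the values $v(w^j)$. Each $z_j$ is a polynomial in $\beta$ with coefficients in $\{-1,0,1\}$. Using the later digits instead, it is also such a polynomial in $\beta^{-1}$. So $z_j$ is bounded in every embedding $\beta\mapsto\theta$ with $|\theta|\ne1$. In an embedding with $|\theta|=1$ it lies within $n_j$ of the image of $\beta^{n_j}z_{j-1}$. Hence, given $z_{j-1}$, there are at most $(2n_j)^C$ possibilities for $z_j$.
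\end{proof}

The construction in the second lemma is that of Akiyama and Komornik \cite[Proposition 3.2]{AK}. We repeat it because we need a slightly stronger conclusion.

\begin{lemma}\label{pair}
Suppose that $\beta$ is algebraic with a conjugate $\theta\ne\beta$ such that $|\theta|\ge1$. For every $B$ there are words $u,u'$ of the same length $n$ such that $P(x)=\sum_{i=1}^n(u_i-u_i')x^{n-i}$ satisfies
\[
|P(\beta)|\le L-c_0,\qquad|P(\theta)|\ge B.
\]
In particular, $f_u(K)\cap f_{u'}(K)$ has length at least $\beta^{-n}c_0/2$.
\end{lemma}
\begin{proof}
We shall choose $s_i\in\{-1,0,1\}$ with $\sum_{i\ge1}s_i\beta^{-i}=1$, and consider $P_n(x)=-x^n+\sum_{i\le n}s_ix^{n-i}$. If $\theta$ is a positive real, take the greedy expansion of $1$. Then $|P_n(\beta)|\le1$, while $\theta^{-n}P_n(\theta)$ has a nonzero limit and $\theta>1$.

Otherwise there is $\zeta\in\mathbb C$ with $\re(\zeta\theta)<\re\zeta$ and $\re(\zeta\theta^{-i})\le\re\zeta$ for all $i\ge0$. If $|\theta|=1$, take $\zeta=1$. If $|\theta|>1$, take $\zeta=-\theta^{-i_0}$, where $i_0\ge1$ is the first index at which $\re(-\theta^{-i})$, $i\ge0$, is maximal. Then $\omega=\zeta(1-\theta)$ satisfies
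\[
\re\omega>0,\qquad\re\Big(\omega\sum_{i=1}^k\theta^{-i}\Big)\le0\quad(k\ge0).
\]
The set $\mathcal P=\{i\ge1:\re(\omega\theta^{-i})\le0\}$ and its complement are both infinite. Let $k\ge0$ be minimal with
\[
\sum_{i\le k}\beta^{-i}+\sum_{i>k,\ i\in\mathcal P}\beta^{-i}\ge1.
\]
Put $s_i=1$ for $i\le k$. For $i>k$ allow $s_i\in\{0,1\}$ if $i\in\mathcal P$, and $s_i\in\{-1,0\}$ otherwise. The resulting sums $\sum s_i\beta^{-i}$ fill an interval of length $L\beta^{-k}$ whose right endpoint is the sum displayed above. This interval contains $1$, by the minimality of $k$ and since $L>1$. Fix a choice with sum $1$. For $n\ge k$,
\begin{equation}\label{AKineq}
\re\big(\omega\theta^{-n}P_n(\theta)\big)\le-\re\omega-\sum_{k<i\le n}|s_i|\,|\re(\omega\theta^{-i})|.
\end{equation}
There are infinitely many $n$ with $n+1\in\mathcal P$ and $n+2\notin\mathcal P$, and for these $|P_n(\beta)|\le L-\beta^{-2}$. This proves the lemma if $|\theta|>1$, or if the series in (\ref{AKineq}) diverges.

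In the remaining case $|\theta|=1$ and the powers of $\theta$ are equidistributed, so the nonzero $s_i$ have density zero. Long runs of zeros then give polynomials $P_n$ with $|P_n(\beta)|$ arbitrarily small and $|P_n(\theta)|\ge b:=\re\omega/|\omega|$. Suppose that $Q$ has coefficients in $\{-1,0,1\}$ and $|Q(\beta)|<L-c_0$. We can choose $t>\deg Q$, in a bounded range independent of $n$, so that $|\theta^tP_n(\theta)+Q(\theta)|\ge|Q(\theta)|+b/2$. For a suitable $n$ we still have $|\beta^tP_n(\beta)+Q(\beta)|<L-c_0$. Start from $Q=0$ and iterate.
\end{proof}

\section{Building Expansions of a Uniform Point}
A \emph{scheme} of length $n$ is a pair of random variables $(X,W)$ such that $X$ is uniform on $K$, $W\in\{0,1\}^n$ and $T_WX\in K$. A pair of numbers $(\xi,\chi)$ is \emph{attainable} if there are schemes of lengths $n\to\infty$ with
\[
H(W)\ge(\xi-o(1))n,\qquad H(v(W))\ge(\chi-o(1))n.
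\]
The set of attainable pairs is closed.

Let $\mathcal C_t$ be the partition of $K$ into $2^j$ equal intervals, called \emph{cells}, where $j$ is chosen so that their length $\delta_t$ lies in $(\kappa\beta^{-t}/2,\kappa\beta^{-t}]$. These partitions are nested. Consider a scheme of length $n$. Given that $X\in C\in\mathcal C_{n+1}$, the word $W$ takes at most $\min_CM_{n+1}$ values, by (\ref{robust}). Thus $H(W)\le n\log\beta+\Gamma_{n+1}+O(1)$, and
\begin{equation}\label{att}
\bar\gamma\ge\xi-\log\beta\quad\text{ for every attainable }(\xi,\chi).
\end{equation}

We build schemes step by step. A \emph{state} at time $t$ is a word $W$ of length $t$ together with a cell $C\in\mathcal C_t$ such that $T_WC\subset K$. This inclusion holds as soon as $T_Wx\in K_1$ for one $x\in C$, and it makes $T_WC$ a long interval. We start with the empty word and a uniformly chosen cell. Each step extends the word and passes to a subcell which, given the present cell, is uniformly distributed. Choosing $X$ uniformly in the final cell then produces a scheme.

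\begin{lemma}\label{base}
Suppose that $\beta$ has no exact overlaps, or has a conjugate $\theta\ne\beta$ with $|\theta|>1$. Then $(\chi_0,\chi_0)$ is attainable for some $\chi_0>\log\beta$.
\end{lemma}
\begin{proof}
There are words $u,u'$ of the same length such that $J=f_u(K)\cap f_{u'}(K)$ has positive length and
\begin{equation}\label{free}
v(wuz)\ne v(wu'z')\quad\text{ for all words }w,z,z'\text{ with }|z|=|z'|.
\end{equation}
In the first case take $u=0$ and $u'=1$. In the second use Lemma \ref{pair} with $B>1/(|\theta|-1)$.

All steps have the same large length $\ell$. In the state $(W,C)$, let $w$ be the central word of length $n_0+r$ of the midpoint of $T_WC$, so that $f_w(K)\subset T_WC$. Choose the new cell uniformly, and let $z$ be the image of its midpoint under $T_W$. If $z\in f_w(J)$, toss a fair coin to append either $wu$ or $wu'$, and complete the step with central digits. Otherwise append the central word of $z$. For $\ell$ large, each step uses a coin with probability at least some $p_1>0$.

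Let $(W,C)$ be the state at time $n$. Given $C$, different outcomes of the coins give different values, by (\ref{free}). So $H(v(W)\mid C)\ge(n/\ell)p_1\log2$. Also $v(W)$ determines $C$ up to boundedly many choices, so their mutual information is at least $n\log\beta-O(1)$. Adding these estimates proves the lemma, since $H(W)\ge H(v(W))$.
\end{proof}

A scheme with $\chi>\log\beta$ has entropy to spare. The next proposition, which is the main step of the article, spends the surplus on making room for digits with any prescribed statistics. We leave gaps between copies of the scheme. By Theorem \ref{dim}, the sum of the copies is nearly uniform even at the scales belonging to the gaps. The digits in the gaps are therefore not needed to keep $X$ uniform, apart from occasional corrections. Using one part of the digits to smooth out another is reminiscent of \cite{Shmerkin}, but here no Fourier decay is needed.

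\begin{prop}\label{fill}
Let $(\xi,\chi)$ be attainable and let $q\ge2$ be an integer with $(1-\frac1q)\chi>\log\beta$. Then, for every invariant measure $\mu$, the pair
\[
\left(1-\tfrac1q\right)(\xi,\chi)+\tfrac1q\big(h(\mu),g(\mu)\big)
\]
is attainable.
\end{prop}

We describe the construction first and then estimate its entropy.

\subsection{The Construction}
Fix $\eta>0$. Choose integers $j_0$ and then $k\ge j_0+2$ with
\[
2L\beta^{-j_0}/\kappa+2\beta^{-k}\le\eta,\qquad(j_0+\log k)/k\le\eta.
\]
Let $(Y,Z)$ be a scheme of large length $\ell$ from a sequence attaining $(\xi,\chi)$. Terms $o(\ell)$ refer to $\ell\to\infty$ with $\eta,q,k$ fixed. A \emph{period} consists of $q-1$ copying steps of length $\ell+\lfloor\sqrt\ell\rfloor+1$, followed by a \emph{window} of $\lfloor\ell/k\rfloor$ free steps of length $k$. Its length is $\Lambda=q\ell+o(\ell)$. We run $N$ periods.

\medskip\noindent{\bf Copying steps:} In the state $(W,C)$, apply Lemma \ref{regen} to $T_WC$ to obtain $V$, and take an independent copy of $(Y,Z)$. Then $z=f_V(Y)$ is uniform on $T_WC$. The new cell is the one containing $f_W(z)$. If $|V|\le\sqrt\ell$, append $VZ$ and complete the step with the central word of $T_ZY$. In this case the digits of $Z$ are called \emph{hidden}. If $|V|>\sqrt\ell$, which has probability $o(1)$, append the central word of $z$ instead.

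The variables $|V|$ and $Z$ are independent of each other and of the past, and their laws do not depend on the state.

\medskip
Write $v(W)=S+R$, where $S$ is the contribution of the hidden digits. During a window $S$ does not change. At time $t$ in a window, let $D_t$ be the interval of the grid $\delta_t\mathbb Z$ that contains $S$. We keep a \emph{record} of the following:
\begin{itemize}
\item the cells chosen so far;
\item the positions of the hidden digits, and all digits that are not hidden;
\item the intervals $D_t$ at the start of each window and after each free step.
\end{itemize}
The record determines $R$.

\medskip\noindent{\bf Free steps:} Let $(W,C)$ be the state at time $t$. Let $x_0$ and $s_0$ be the left endpoints of $C$ and $D_t$, and put
\[
y=\beta^t(x_0-s_0-R).
\]
This number is determined by the record, and $|T_Wx-y|\le\kappa$ for every $x\in C$. Both $C$ and $D_t$ split into $Q=\delta_t/\delta_{t+k}\ge\beta^k/2$ intervals of length $\delta_{t+k}$, which we number $0,\ldots,Q-1$. Let $\sigma$ be the number of $D_{t+k}$. If we pass to the subcell $i$ of $C$ and append a word $w$ of length $k$, then $y$ is replaced by
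\[
y'=T_w\big(y+\beta^t\delta_{t+k}(i-\sigma)\big).
\]
We obtain a valid state provided that $y'\in K_1$.

Draw a new independent word $b$, distributed as the first $k-j_0$ digits under $\mu$. Let $w$ be the central word of $y$ of length $j_0$, followed by $b$. Then $|f_w(L/2)-y|\le L\beta^{-j_0}$. Let $j$ be an integer nearest to
\[
\frac{f_w(L/2)-y}{\beta^t\delta_{t+k}}.
\]
Our choice of $j_0$ and $k$ gives $|j|\le\eta Q$. If $i-\sigma=j$ then $|y'-L/2|\le\kappa$, and so $y'\in K_1$.

Let $\rho$ be the total variation distance between the uniform law on $\{0,\ldots,Q-1\}$ and the conditional law of $\sigma$ given the record. Using one more independent random number, couple $\sigma$ to a variable $\tilde\sigma$ which, given the record, is uniform and differs from $\sigma$ with probability $\rho$. Choose the subcell
\[
i\equiv\tilde\sigma+j\pmod Q.
\]
Since $j$ depends only on the record and on $b$, the index $i$ is exactly uniform given the record.

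If $i-\sigma=j$, the step \emph{succeeds} and we append $w$. Otherwise it \emph{fails}, and we append the central word of length $k$ of the point $y+\beta^t\delta_{t+k}(i-\sigma)\in K_{-1}$. In both cases $y'\in K_1$. The probability of failure is at most $\E\rho+\eta$.

\subsection{Entropy of the Construction}
\begin{lemma}\label{rare}
If $\ell$ is large and then $N$ is large, the expected proportion of free steps that fail is at most $2\eta$.
\end{lemma}
\begin{proof}
After $N$ periods the hidden sum is $S_N=\sum_{i<N}\beta^{-i\Lambda}F_i$, where the $F_i$ are independent and identically distributed with finitely many values. It is the value of the word obtained by replacing all other digits by zeros. Apply Lemma \ref{add} to this word, cut into copying steps and windows. A copying step contributes a value of entropy at least $\Pb(|V|\le\sqrt\ell)H(v(Z))$, independently of the others. Hence
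\[
H(S_N)\ge N\big((q-1)\chi\ell-o(\ell)\big)\ge N\Lambda\log\beta
\]
when $\ell$ is large. By Theorem \ref{dim} the law of $S_\infty$ has dimension one. Since $|S_\infty-S_N|\le L\beta^{-N\Lambda}$,
\begin{equation}\label{full}
H(D_{N\Lambda})\ge N\Lambda\log\beta-o(N)\qquad(N\to\infty).
\end{equation}

Let $\mathcal R$ be the list of all words $b$ and all random numbers used in the free steps. It is independent of $(F_i)$, and the final record contains $D_{N\Lambda}$. So $H(D_{N\Lambda})$ is at most the conditional entropy of the final record given $\mathcal R$. We bound this by the chain rule.
\begin{itemize}
\item The initial cell contributes $O(1)$.
\item A copying step contributes at most $\ell\log\beta+o(\ell)$ for its new cell. The rest of its entry contributes $O(\sqrt\ell)+O(\ell)\Pb(|V|>\sqrt\ell)=o(\ell)$.
\item The first interval $D_t$ of a window contributes $O(1)$, since $S+R$ lies within $L\beta^{-t}$ of the recorded cell.
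\item The entry of a free step is determined by $\sigma$, $\mathcal R$ and the preceding record. It contributes at most $H(\sigma\mid\text{preceding record})$.
\end{itemize}
The sum of $\log Q$ over a window is at most $\ell\log\beta+\log2$. Comparing with (\ref{full}), we obtain
\[
\sum_{\text{free steps}}\big(\log Q-H(\sigma\mid\text{preceding record})\big)\le N\,o(\ell)+o(N).
\]
There are $N\lfloor\ell/k\rfloor$ terms, and by Pinsker's inequality each is at least $2(\E\rho)^2$. So the average of $\E\rho$ over the free steps is at most $\eta$ for large $\ell$ and $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fill}]
Let $W$ be the final word. The words $Z$ and $b$ drawn during the construction are independent. The list of their values therefore has entropy at least
\[
N\Big((q-1)\chi\ell+\lfloor\ell/k\rfloor(k-j_0)g(\mu)-o(\ell)\Big).
\]
We bound the conditional entropy of this list given $v(W)$. By Lemma \ref{add}, recovering the value of the word appended at each step costs $o(\ell)$ per copying step and $O(\log k)$ per free step.

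In a copying step we then recover $v(Z)$ from $V$ and the completing digits, or specify $Z$ outright if $|V|>\sqrt\ell$. This costs $o(\ell)$. In a free step we specify whether it succeeded, and then give its first $j_0$ digits if it did, or the whole of $b$ if it did not. By Lemma \ref{rare} this costs $O(j_0+\eta k)$ on average. Altogether, for large $\ell$ and $N$,
\[
H(v(W))\ge N\ell\big((q-1)\chi+g(\mu)-O(\eta)\big).
\]
The same argument with words in place of values gives
\[
H(W)\ge N\ell\big((q-1)\xi+h(\mu)-O(\eta)\big).
\]
The length of $W$ is $N(q\ell+o(\ell))$ and $\eta$ is arbitrary.
\end{proof}

\begin{prop}\label{nonPS}
Under the hypothesis of Lemma \ref{base}, statement (\ref{goal}) holds.
\end{prop}
\begin{proof}
Let $g(\mu)\ge\log\beta$. Let $\lambda$ be the least number in $[0,1]$ for which
\[
\lambda(\chi_0,\chi_0)+(1-\lambda)(h(\mu),g(\mu))
\]
is attainable. If $\lambda>0$, the second coordinate exceeds $\log\beta$. Proposition \ref{fill}, with $q$ large, then allows us to replace $\lambda$ by $(1-\frac1q)\lambda$, which is a contradiction. So $\lambda=0$, and (\ref{att}) completes the proof.
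\end{proof}

\section{Pisot and Salem Bases}
It remains to treat algebraic integers $\beta$ whose other conjugates lie in the closed unit disc. These have no surplus of entropy, and we use instead the lattice structure of the sets
\[
\X_n=\{\beta^nv(w):w\in\{0,1\}^n\}\subset\mathbb Z[\beta].
\]

Let $\theta_1,\ldots,\theta_d$ be the conjugates of modulus one in the upper half plane, so that $d=0$ for Pisot numbers. Write $\theta=(\theta_1,\ldots,\theta_d)$, and multiply vectors in $\mathbb C^d$ coordinatewise. For $t\in\mathbb Z[\beta]$ let $t^c\in\mathbb C^d$ be the vector of the corresponding conjugates of $t$. The embeddings with $\beta$ sent inside the unit circle are called \emph{contracting}. Elements of $\X_n$ are bounded by a constant $C_0$ in each contracting embedding, and satisfy $\|t^c\|\le\sqrt d\,n$.

For $A,B\ge1$, counting lattice points shows that
\begin{equation}\label{lattice}
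\parbox{0.85\textwidth}{there are $O(AB^{2d})$ elements $t\in\mathbb Z[\beta]$ with $|t|\le A$ and $\|t^c\|\le B$ that are bounded by $4C_0$ in the contracting embeddings.}
\end{equation}
In particular $\#\X_n=O(\beta^nn^{2d})$. We first show that this order of magnitude is reached. The idea is that we can steer $t^c$ while keeping the expanded point uniformly distributed.

\begin{lemma}\label{many}
There is $c>0$ such that, for every large $J$, some $k\le J$ satisfies $\#\X_k\ge c\beta^kJ^{2d}$.
\end{lemma}
\begin{proof}
The intervals $t+I$, $t\in\X_k$, cover $\beta^kI$. This proves the case $d=0$, so let $d\ge1$. A \emph{tiling} is a random nonempty word $V$, independent of $U$, such that $\E|V|^2<\infty$ and $f_V(U)$ is uniform on $K$. For a word $w$ put
\[
\zeta(w)=\sum_{i=1}^{|w|}\left(w_i-\tfrac12\right)\theta^{-i}\in\mathbb C^d.
\]
Exchanging zeros and ones sends tilings to tilings and changes the sign of $\zeta$.

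\medskip\noindent{\bf Step 1:} The vectors $\E\zeta(V)$, with $V$ a tiling, span $\mathbb C^d$ over $\mathbb R$.

Suppose instead that $\re\langle\omega,\E\zeta(V)\rangle=0$ for every tiling, where, say, $\omega_1\ne0$. Apply Lemma \ref{pair} to $\theta_1$ with $B$ large, obtaining $u,u',n,P$. Let $w$ be the central word of $L/2$ of length $t$. Then $\zeta(wu)-\zeta(wu')=\theta^{-t-n}P(\theta)$. The numbers $\theta_j^{\pm1}$ are distinct, so the mean square over $t$ of $\re\langle\omega,\theta^{-t-n}P(\theta)\rangle$ is $\frac12\sum_j|\omega_jP(\theta_j)|^2$. Hence we can choose $t$ with $f_w(I)\subset K$ and
\[
|\re\langle\omega,\zeta(wu)-\zeta(wu')\rangle|\ge|\omega_1|B/2.
\]
Put $A=f_{wu}(K)\cap f_{wu'}(K)$. The intervals $T_{wu}A$ and $T_{wu'}A$ lie in $K$ and have length at least $c_0/2$. Lemma \ref{regen} supplies words $V'$ and $V''$ for them, with mean lengths bounded independently of $B$.

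Form two tilings. With probability $|A|/|K|$ the first is $wuV'$ and the second is $wu'V''$. Otherwise both are obtained by applying Lemma \ref{regen} to the components of $K\setminus A$. Their mean vectors differ by
\[
\frac{|A|}{|K|}\big(\zeta(wu)-\zeta(wu')+O(1)\big),
\]
which is a contradiction for large $B$.

\medskip\noindent{\bf Step 2:} Steering towards a target.

By Step 1 and symmetry, there are a finite family of tilings and $c_1>0$ such that, for each $e\in\mathbb C^d$, some member has $\re\langle e,\E\zeta(V)\rangle\le-c_1\|e\|$. Fix $z\in\mathbb C^d$ with $\|z\|\le c_1J/4$. We draw $V^1,\ldots,V^J$ in turn, writing
\[
t_j=|V^1\cdots V^j|,\qquad e_j=\zeta(V^1\cdots V^j)-z.
\]
Given the past, the law of $V^{j+1}$ is a member of the family for which $\re\langle e_j,\theta^{-t_j}\E\zeta(V^{j+1})\rangle\le-c_1\|e_j\|$. We have $e_{j+1}=e_j+\theta^{-t_j}\zeta(V^{j+1})$ and
\[
\|e_{j+1}\|-\|e_j\|\le\frac{\|e_{j+1}\|^2-\|e_j\|^2}{2\|e_j\|}.
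\]
So there is a constant $\rho$ such that the conditional mean of $\|e_{j+1}\|-\|e_j\|$ is at most $-c_1/2$ when $\|e_j\|\ge\rho$. In all cases this mean is at most a constant. Summing over $j$, and using $\|e_0\|\le c_1J/4$ and $\|e_J\|\ge0$, we find that
\[
\E\,\#\{j<J:\|e_j\|<\rho\}\ge c_2J
\]
for a constant $c_2>0$. Choose $C_2$ so that $\Pb(t_J>C_2J)\le c_2/2$. Then the expected number of $j<J$ with $\|e_j\|<\rho$ and $t_j\le C_2J$ is at least $c_2J/2$.

\medskip\noindent{\bf Step 3:} Counting.

By induction, $f_{V^1\cdots V^J}(U)$ is uniform on $K$. Fix $k$ and $t\in\X_k$. If some $V^1\cdots V^j$ has length $k$ and value $\beta^{-k}t$, then this uniform point lies in $\beta^{-k}(t+K)$. So that event has probability at most $\beta^{-k}$. On it, $\zeta(V^1\cdots V^j)$ equals $\zeta_k(t):=\theta^{-k}t^c-\frac12\sum_{i\le k}\theta^{-i}$. Step 2 now gives
\[
\sum_{k\le C_2J}\beta^{-k}\,\#\{t\in\X_k:\|\zeta_k(t)-z\|<\rho\}\ge c_2J/2.
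\]
Sum this over a $2\rho$-separated set of at least $c_3J^{2d}$ targets $z$. We get
\[
\sum_{k\le C_2J}\beta^{-k}\#\X_k\ge\tfrac12c_2c_3J^{2d+1},
\]
and the lemma follows on replacing $J$ by $\lfloor J/C_2\rfloor$.
\end{proof}

The next proof combines a coarse graining argument, in the spirit of those used for directed polymers \cite{CV}, with the counting behind Ruzsa's triangle inequality.

\begin{prop}\label{PS}
If $\beta$ is a Pisot or Salem number, statement (\ref{goal}) holds.
\end{prop}
\begin{proof}
Let $g(\mu)\ge\log\beta$, let $\epsilon>0$ and put $s=h(\mu)-\log\beta-\epsilon$. Since $\bar\gamma\ge0$, we may assume that $s\ge0$. Call a word of length $n$ \emph{heavy} if at least $e^{sn}$ words of length $n$ share its value. If $W$ consists of the first $n$ digits under $\mu$, then
\[
(s+\epsilon)n-O(\log n)\le H(W\mid v(W))\le sn+\Pb(W\text{ is heavy})\,n\log2.
\]
So $W$ is heavy with probability at least $\epsilon$ when $n$ is large. Let $G$ be the union of the intervals $f_w(I)$ over heavy $w$. Then $N_n\ge e^{sn}$ on $G$.

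Let $\Y$ be the set of $t\in\mathbb Z[\beta]$ with $|t|\le1$ and $\|t^c\|\le\sqrt{2d}\,n$ that are bounded by $2C_0$ in the contracting embeddings. We claim that
\begin{equation}\label{thick}
|G+\Y|\ge c(\epsilon)>0,
\end{equation}
independently of $n$. We may assume that $|G+\Y|\le1$.

Let $(a_i)$ have law $\mu$ and put $A_j=\beta^{jn}v(a_1\cdots a_{jn})$. The \emph{label} $B_j$ consists of $\lfloor A_j\rfloor$ and the cube containing $A_j^c$ in a fixed grid of side $n$. Two possible values of $A_j$ with the same label differ by an element of $\Y$. Hence
\begin{equation}\label{labels}
H(B_j)\ge jn\log\beta-\log\#\Y.
\end{equation}
Given $B_j$, fix one possible value $A$ of $A_j$. Then $A_{j+1}=\beta^n(A+t+v(w))$, where $t\in\Y$ and $w$ is the next block of $n$ digits. There are $O(1)$ possibilities for the next cube and $O(\beta^n)$ for $\lfloor A_{j+1}\rfloor$. If $w$ is heavy, then
\[
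A_{j+1}+I\subset\beta^n(A+\Y+G),
\]
which leaves only $O(\beta^n|G+\Y|)$ possibilities for $\lfloor A_{j+1}\rfloor$. By stationarity $w$ is heavy with probability at least $\epsilon$. Therefore
\[
H(B_{j+1}\mid B_j)\le n\log\beta+O(1)+\epsilon\log|G+\Y|.
\]
Summing over $j$ and comparing with (\ref{labels}) as $j\to\infty$ proves (\ref{thick}).

Now fix $\delta\in(0,1)$, and let $k\le\delta n$ be given by Lemma \ref{many} with $J=\lfloor\delta n\rfloor$. Since $\X_k+I=\beta^kI$, there is $\X'\subset\X_k$ with at least $c\beta^k$ points and with gaps greater than $L+2$. The translates of $G+\Y$ by $\X'$ are disjoint, so $|G+\Y+\X'|\ge c\,c(\epsilon)\beta^k$.

For each $y\in G+\Y+\X'$, at least $\#\X_k$ elements $t\in\X_k-\Y-\X'$ satisfy $y+t\in G+\X_k$. Integrating over $y$ gives
\[
\#\X_k\cdot|G+\Y+\X'|\le\#(\X_k-\Y-\X')\cdot|G+\X_k|.
\]
By (\ref{lattice}) the first factor on the right is $O(\beta^kn^{2d})$. So the set
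\[
\beta^{-k}(G+\X_k)=\bigcup_{|w|=k}f_w(G)
\]
has measure at least $c(\epsilon,\delta)>0$, independently of $n$. On this set $N_{n+\lfloor\delta n\rfloor}\ge e^{sn}$. The convergence in measure in Proposition \ref{lower} forces $(1+\delta)\bar\gamma\ge s$. Let $\delta$ and $\epsilon$ tend to zero.
\end{proof}

\section{Proofs of the Main Results}
\begin{proof}[Proof of Theorem \ref{main}]
A base that does not satisfy the hypothesis of Lemma \ref{base} is a Pisot or Salem number. So Propositions \ref{nonPS} and \ref{PS} establish (\ref{goal}) for every $\beta$, and $\bar\gamma\ge\gamma(\beta)$. Proposition \ref{lower} bounds the lower deviations and Lemma \ref{upper} bounds the upper ones. Almost everywhere convergence follows from the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
Put $r_n=L\beta^{-n}$ and set $N_n=0$ outside $I$. An interval $f_w(I)$ of length $r_n$ that meets $B(x,r_n/2)$ contains one of its endpoints. So
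\[
\nu_\beta(B(x,r_n))\ge2^{-n}N_n(x),\qquad\nu_\beta(B(x,\tfrac{r_n}2))\le2^{-n}\big(N_n(x-\tfrac{r_n}2)+N_n(x+\tfrac{r_n}2)\big).
\]
By Theorem \ref{main}, for each $\epsilon>0$ there is $c>0$ such that, for small $r$ and all $x\in I$ outside a set of measure $r^c$,
\[
r^{\alpha+\epsilon}\le\nu_\beta(B(x,r/2))\le\nu_\beta(B(x,2r))\le r^{\alpha-\epsilon}.
\]
The first claim follows from the Borel--Cantelli lemma.

In a disjoint family of balls of radius $r$ centred in $I$, all but $O(r^{c-1})$ have such a point $x$ within $r/2$ of their centre. These balls have mass between $r^{\alpha+\epsilon}$ and $r^{\alpha-\epsilon}$. Every ball centred in $I$ has mass between $r^C$ and $1$, for a constant $C$. So for $|q|$ small the exceptional balls make a negligible contribution. The largest families have of order $1/r$ members, and hence $|\tau(q)+1-\alpha q|\le\epsilon|q|$ for all small $q$.
\end{proof}

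\begin{proof}[Proof of Corollary \ref{equiv}]
By Theorem \ref{dim}, (i) is equivalent to $g(m)\ge\log\beta$. Since $m$ is the only invariant measure of entropy $\log2$, Theorem \ref{main} shows that this is equivalent to (ii).

Assume (ii). Let $Y_\ell$ be uniform on $K$, and let $Z_\ell$ be uniform among the words counted by $M_\ell(Y_\ell)$. Fix a block and a tolerance, and call a word \emph{atypical} if the frequency of the block in it is wrong by more than the tolerance. There are at most $2^\ell e^{-c\ell}$ atypical words of length $\ell$. So the expected number of them counted by $M_\ell(Y_\ell)$ is at most $(2/\beta)^\ell e^{-c\ell}$. By (ii), the probability that $Z_\ell$ is atypical tends to zero.

Now perform an infinite sequence of copying steps, the $\ell$th using $(Y_\ell,Z_\ell)$. The cells shrink to a point that is uniform on $K$, and the digits form an expansion of this point. The events that $Z_\ell$ is atypical or that $|V|>\sqrt\ell$ are independent for different steps, and their probabilities tend to zero. By the strong law of large numbers, the steps at which they occur almost surely occupy a set of positions of density zero. The digits added around the words $Z_\ell$ also have density zero. This holds for every block and every rational tolerance, so the expansion is almost surely normal. Every interior point of $I$ reaches $K$ after finitely many forced digits, and (iii) follows.

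Finally suppose that (i) fails. Choose $\ell$ and $\epsilon>0$ with
\[
H:=H_m(v(a_1\cdots a_\ell))<\ell\log\beta-2\epsilon.
\]
In a normal sequence the consecutive blocks of length $\ell$ are equidistributed. So, for large $j$, the values of the first $j$ blocks form a list whose empirical distribution is close to the law of $v(a_1\cdots a_\ell)$. There are at most $e^{j(H+\epsilon)}$ such lists, and each confines the expanded point to an interval of length $L\beta^{-j\ell}$. The total length is at most $Le^{-j\epsilon}$, which is summable. So almost no point has a normal expansion.
\end{proof}

\section{Further Questions and Comments}
Theorem \ref{main} describes $N_n(x)$ up to a factor $e^{o(n)}$. Absolute continuity depends on finer information, and Salem numbers are the natural test case. For them (\ref{lattice}) gives $g(m)\le\log\beta$, so they are either subcritical or exactly critical. Corollary \ref{equiv} allows us to ask which of these occurs in terms of counting alone.

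\medskip\noindent{\bf Question 1:} Is there a Salem number in $(1,2)$ for which almost every point has branching rate $\log(2/\beta)$? If so, is $\nu_\beta$ absolutely continuous?

\medskip
When $\dim\nu_\beta<1$, the constraint in the definition of $\gamma(\beta)$ excludes $m$. The proof of Lemma \ref{upper} shows that the limiting digit statistics of a random prefix of a typical point form a maximising measure.

\medskip\noindent{\bf Question 2:} Is the maximising measure always unique? For such bases, does $\log N_n(x)$ satisfy a central limit theorem with respect to Lebesgue measure?

\begin{thebibliography}{99}
\bibitem{AK} S.~Akiyama and V.~Komornik. Discrete spectra and Pisot numbers. {\em J. Number Theory}, 133:375--390, 2013.
\bibitem{Baker} S.~Baker. The growth rate and dimension theory of beta-expansions. arXiv:1208.6195, 2012.
\bibitem{CFMZ} G.~Cheng, X.~Fang, X.~Ma and H.~Zhang. Strict Hausdorff-dimension drop for quartic Salem Bernoulli convolutions. arXiv:2610.12072, 2026.
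\bibitem{CV} F.~Comets and V.~Vargas. Majorizing multiplicative cascades for directed polymers in random media. {\em ALEA}, 2:267--277, 2006.
\bibitem{DK} K.~Dajani and C.~Kraaikamp. Random $\beta$-expansions. {\em Ergodic Theory Dynam. Systems}, 23:461--479, 2003.
\bibitem{DdV} K.~Dajani and M.~de Vries. Invariant densities for random $\beta$-expansions. {\em J. Eur. Math. Soc.}, 9:157--176, 2007.
\bibitem{FH} D.-J.~Feng and H.~Hu. Dimension theory of iterated function systems. {\em Comm. Pure Appl. Math.}, 62:1435--1500, 2009.
\bibitem{FS} D.-J.~Feng and N.~Sidorov. Growth rate for beta-expansions. {\em Monatsh. Math.}, 162:41--60, 2011.
\bibitem{Garsia} A.~M.~Garsia. Entropy and singularity of infinite convolutions. {\em Pacific J. Math.}, 13:1159--1169, 1963.
\bibitem{Hochman} M.~Hochman. On self-similar sets with overlaps and inverse theorems for entropy. {\em Ann. of Math.}, 180:773--822, 2014.
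\bibitem{Counting} T.~Kempton. Counting $\beta$-expansions and the absolute continuity of Bernoulli convolutions. arXiv:1203.5698, 2012.
\bibitem{Density} T.~Kempton. On the invariant density of the random $\beta$-transformation. arXiv:1303.1081, 2013.
\bibitem{KK} S.~Kittle and C.~Kogler. The exact overlaps conjecture for self-similar measures on the real line. arXiv:2610.10511, 2026.
\bibitem{MS} R.~D.~Mauldin and K.~Simon. The equivalence of some Bernoulli convolutions to Lebesgue measure. {\em Proc. Amer. Math. Soc.}, 126:2733--2736, 1998.
\bibitem{OpenAI} OpenAI. The entropy-rate dimension formula for self-similar measures on the line. Preprint, github.com/openai/math, 2026.
\bibitem{Shmerkin} P.~Shmerkin. On the exceptional set for absolute continuity of Bernoulli convolutions. {\em Geom. Funct. Anal.}, 24:946--958, 2014.
\bibitem{Sidorov1} N.~Sidorov. Almost every number has a continuum of $\beta$-expansions. {\em Amer. Math. Monthly}, 110:838--842, 2003.
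\bibitem{Sidorov2} N.~Sidorov. Universal $\beta$-expansions. {\em Period. Math. Hungar.}, 47:221--231, 2003.
\bibitem{Solomyak} B.~Solomyak. On the random series $\sum\pm\lambda^n$ (an Erd\H os problem). {\em Ann. of Math.}, 142:611--625, 1995.
\bibitem{Varju} P.~P.~Varj\'u. On the dimension of Bernoulli convolutions for all transcendental parameters. {\em Ann. of Math.}, 189:1001--1011, 2019.
\end{thebibliography}

\end{document}
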